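\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a.s. well-posedness for the 3D quintic NLS]{A short proof of almost sure well-posedness for the periodic 3D quintic NLS below the energy space}
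\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Nahmod and Staffilani that the quintic nonlinear Schr\"odinger equation on $\T^3$ is almost surely locally well-posed for random data below $H^1$. Our range of exponents contains theirs. Randomness is used only once, to bound a norm of the initial datum.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the random data Cauchy problem for the energy-critical nonlinear Schr\"odinger equation (NLS) on $\T^3$. At the critical regularity $H^1$, local and small data global well-posedness are due to Herr, Tataru and Tzvetkov \cite{HTT}, and large data global well-posedness in the defocusing case is due to Ionescu and Pausader \cite{IP}. Nahmod and Staffilani \cite{NS} went below $H^1$ by randomizing the data. Following Bourgain \cite{B96}, they wrote the solution as the free evolution of the datum plus a smoother remainder, after a gauge transformation modeled on \cite{St}. Their proof expands the quintic term in Fourier space and sorts the interactions by which factors are random, how the frequencies are ordered, and which of them coincide. The many resulting cases are treated with Wiener chaos estimates, matrix norm bounds and lattice counting. Yue \cite{Y} extended the method to the cubic equation on $\T^d$, $d\ge3$.

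Two other approaches have appeared since. The random tensor theory of Deng, Nahmod and Yue \cite{DNY} reaches much rougher data, for the Wick ordered equation, through a far more elaborate ansatz. Its basic estimate was used by Oh and Wang \cite{OW} to streamline \cite{B96}, and by Eceizabarrena and Merino \cite{EM} for the quintic equation on $\T^2$. These arguments still split the nonlinearity into multilinear Gaussian expressions. The second approach, which is the closest to ours, is that of Luo \cite{L}, who treats general powers on $\T^d$. He combines a Bony linearization with randomized versions of the Galilean bilinear estimates of Kwak and Kwon \cite{KK} in space-time Besov spaces, and closes with a two-component contraction. For the quintic equation on $\T^3$, in the notation below, his theorem applies when $\alpha$ and $s-1$ are sufficiently small.

The proof given here rests on two observations. The first is that the derivative of the gauged nonlinearity is exactly $A\,\partial v+B\,\partial\overline v$, where $A$ and $B$ are quartic in $v$ and $A$ has mean zero. We never expand these potentials, and we use only one norm of them, that of $L^2_tH^\gamma_x$ with $\gamma>\frac12$. The second is that such potentials smooth the free evolution for a deterministic reason. Their low frequencies are controlled by counting pairs of orthogonal integer vectors, and their high frequencies by H\"older's inequality. It is enough to know the size of the Fourier coefficients of the datum and the supremum of its free evolution.

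As a result we need no Wiener chaos, no random matrices or tensors, and no classification of quintic interactions. The Strichartz estimate that we use is proved in a few lines. We quote only the basic properties of the spaces $X^s$, in which the theorem is stated, together with Bernstein's inequalities and the classical bounds for divisors and sums of two squares.

Several of the ideas are borrowed. The gauge is that of \cite{NS}. Estimating the potential as a whole is the point of view of \cite{KK}. A mean-free term and a conjugate term appear in \cite{L}, next to a scalar remainder, and so does the fact that the gauge removes the one frequency for which counting fails. Differentiating the equation is a classical device \cite{K}, which was used with random data on $\R^d$ in \cite{OOP}. The proof of $L^4$ estimates by counting and the decomposition into cubes go back to Bourgain \cite{B93}. Reducing a random data problem to a norm bound on the free evolution is how Burq and Tzvetkov \cite{BT} treat the wave equation. What seems to be new is that such a reduction is possible for the present problem; see Theorem \ref{deterministic} and Proposition \ref{rough}.

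\medskip

We turn to the statement. Let $\T^3=(\R/2\pi\Z)^3$ carry Lebesgue measure of total mass one, let $S(t)=e^{it\Delta}$ and $\lambda=\pm1$, and consider
\begin{equation}\label{IVP}
\begin{cases}
iu_t+\Delta u=\lambda |u|^4u, & x\in\T^3,\\
u(0,x)=\psi(x).
\end{cases}
\end{equation}
Given i.i.d.\ centered complex Gaussians $(g_n)_{n\in\Z^3}$ on a probability space $(\Omega,\pr)$, the random datum is
\begin{equation}\label{data}
\phi^\omega(x)=\sum_{n\in\Z^3}\frac{g_n(\omega)}{\jb{n}^{\frac52-\alpha}}\,e^{in\cdot x}.
\end{equation}

\begin{theorem}[Main Theorem]\label{main}
Let $0<\alpha<\frac14$ and $1<s<\frac32-2\alpha$. There are $\delta_0>0$ and $r=r(s,\alpha)>0$ with the following property. For every $0<\delta<\delta_0$ there is an event $\Omega_\delta$ with
$$\pr(\Omega_\delta^c)<e^{-1/\delta^{r}}$$
such that, for $\omega\in\Omega_\delta$, the problem \eqref{IVP} with $\psi=\phi^\omega$ has exactly one solution in
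$$S(t)\phi^\omega+X^s([0,\delta))_d.$$
\end{theorem}

As in \cite{NS}, the subscript $d$ means that the decomposition is taken after the gauge transformation; see Definition \ref{class}. The space $X^s$ is recalled in Section \ref{spaces}. The Main Theorem of \cite{NS} is the case $\alpha<\frac1{12}$, $s>1+4\alpha$.

\section{Removing the mean of the potential: the gauged equation}

Throughout, $I=[0,\delta)$ with $0<\delta\le1$, and $L^p$ stands for $L^p(I\times\T^3)$. For $F\in L^1$ we set
$$\II F(t)=\int_0^tS(t-t')F(t')\,dt',$$
the integral being taken for each Fourier coefficient. A \emph{solution} of \eqref{IVP} on $I$ is a function $u\in L^5$ with $u=S(t)\psi-i\lambda\II(|u|^4u)$. Define
$$\beta_u(t)=3\int_{\T^3}|u(t,x)|^4\,dx,\qquad \GG u=e^{i\lambda\int_0^t\beta_u(t')\,dt'}\,u .$$
Since $|\GG u|=|u|$, the map $\GG$ is a bijection of $L^5$. The Fourier coefficients of a solution are absolutely continuous in $t$. By the product rule, $u$ therefore solves \eqref{IVP} if and only if $v=\GG u$ solves, in the same sense,\footnote{The first arXiv version of \cite{NS} prints the phase with the opposite sign. The sign used here is the one for which the two problems are equivalent.}
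\begin{equation}\label{gauged}
\begin{cases}
iv_t+\Delta v=\lambda\NN(v),\qquad \NN(v):=|v|^4v-\beta_v v,\\
v(0,x)=\psi(x).
\end{cases}
\end{equation}

\begin{definition}\label{class}
We denote by $S(t)\psi+X^s(I)_d$ the set of $u\in L^5$ such that $\GG u-S(t)\psi\in X^s(I)$, with the metric $d(u,u')=\|\GG u-\GG u'\|_{X^s(I)}$.
\end{definition}

Let $\partial$ be any one of $\partial_{x_1},\partial_{x_2},\partial_{x_3}$. Because $\beta_v$ does not depend on $x$, for $v$ smooth in $x$ we have
\begin{equation}\label{chain}
\begin{gathered}
\partial\NN(v)=A(v)\,\partial v+B(v)\,\partial\overline v,\\
A(v)=3\Big(|v|^4-\int_{\T^3}|v|^4\,dx\Big),\qquad B(v)=2|v|^2v^2 .
\end{gathered}
\end{equation}
The only role of the gauge is to give $A(v)$ mean zero.

The letters $L,M,N$ always denote dyadic numbers $1,2,4,\dots$. Let $Q_N=[-N,N]^3\cap\Z^3$, and let $P_\Lambda$ be the Fourier projection onto $\Lambda\subset\Z^3$. We write $P_{\le N}=P_{Q_N}$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$.

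\begin{definition}
For $\rho>0$, the space $\DD^\rho$ consists of the $\psi\in L^2(\T^3)$ for which
$$\|\psi\|_{\DD^\rho}:=\sum_NN^\rho[\psi]_N<\infty,\qquad
[\psi]_N:=N^{\frac32}\|\widehat{P_N\psi}\|_{\ell^\infty}+\|S(t)P_N\psi\|_{L^\infty(\R\times\T^3)}.$$
\end{definition}

Theorem \ref{main} will be deduced from the following deterministic result.

\begin{theorem}\label{deterministic}
Let $1<s<\frac32$ and $\rho>\frac s2+\frac14$. There are $\eps,c>0$, depending only on $s$ and $\rho$, such that if $\|\psi\|_{\DD^\rho}\le K$ and $\delta^\eps K\le c$, then \eqref{gauged} has exactly one solution $v$ in $S(t)\psi+X^s(I)$. Moreover $v-S(t)\psi\in C(I;H^s)$.
\end{theorem}

\section{The Probabilistic Estimate}

\begin{lemma}\label{prob}
If $0<\rho<1-\alpha$, there are $p_0$ and $C_1$ such that
$$\big\|\,\|\phi^\omega\|_{\DD^\rho}\big\|_{L^p(\Omega)}\le C_1\sqrt p\qquad\text{for all }p\ge p_0 .$$
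\end{lemma}

\begin{proof}
The function $z_N=S(t)P_N\phi^\omega$ is a trigonometric polynomial on $\T^4$, of degree at most $3N^2$ in $t$ and at most $N$ in each space variable. By Bernstein's inequality, uniformly in $p\ge2$,
$$[\phi^\omega]_N\lesssim N^{\frac32}\|\widehat{P_N\phi^\omega}\|_{\ell^p}+N^{\frac5p}\|z_N\|_{L^p(\T^4)} .$$
Each value $z_N(t,x)$, and each of the $O(N^3)$ numbers $N^{3/2}\widehat{P_N\phi^\omega}(n)$, $n\in Q_N$, is a centered Gaussian with variance $O(N^{2\alpha-2})$. Its $L^p(\Omega)$ norm is therefore $O(\sqrt p\,N^{\alpha-1})$. Fubini's theorem gives
$$\big\|[\phi^\omega]_N\big\|_{L^p(\Omega)}\lesssim\sqrt p\,N^{\frac5p+\alpha-1}.$$
Choose $p_0$ with $5/p_0<1-\alpha-\rho$, multiply by $N^\rho$, and sum over $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{deterministic}]
The condition $s<\frac32-2\alpha$ says that $\frac s2+\frac14<1-\alpha$. Fix $\rho$ strictly between these two numbers, take $\eps$ and $c$ from Theorem \ref{deterministic}, and put
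$$r=\eps,\qquad p=\delta^{-r},\qquad K=3C_1\sqrt p,\qquad \Omega_\delta=\{\omega:\|\phi^\omega\|_{\DD^\rho}\le K\}.$$
For small $\delta$ we have $p\ge p_0$ and $\delta^\eps K=3C_1\delta^{\eps/2}\le c$. Chebyshev's inequality gives $\pr(\Omega_\delta^c)\le3^{-p}<e^{-1/\delta^r}$. For $\omega\in\Omega_\delta$, apply Theorem \ref{deterministic} and the bijection $\GG^{-1}$.
\end{proof}

There is no probability in the rest of the proof.

\section{Function Spaces}\label{spaces}

We recall what we need from \cite[Section 2]{HTT}; see also \cite{HHK}. Consider partitions $-\infty<t_0<\dots<t_m\le\infty$. A $U^2$-atom is a step function $\sum_{k=1}^mc_k\chi_{[t_{k-1},t_k)}$ with $c_k\in\C$ and $\sum|c_k|^2=1$. The space $U^2$ consists of the $\ell^1$ combinations of atoms, normed by the infimum of the $\ell^1$ norms of the coefficients. The space $V^2$ consists of the right-continuous $a:\R\to\C$ that tend to $0$ at $-\infty$ and satisfy
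$$\|a\|_{V^2}^2:=\sup\sum_{k=1}^m|a(t_k)-a(t_{k-1})|^2<\infty .$$
Here the supremum is over all partitions, and $a(\infty):=0$. Both are Banach spaces, and the definitions give
\begin{equation}\label{algebra}
\sup|a|\le\|a\|_{V^2}\lesssim\|a\|_{U^2},\qquad \|ab\|_{V^2}\le2\|a\|_{V^2}\|b\|_{V^2}.
\end{equation}
In particular, multiplication by $\chi_I$ is bounded on $V^2$, uniformly in $I$.

\begin{definition}[Definitions 2.6 and 2.7 in \cite{HTT}]
Write $u^\sharp_n(t)=e^{it|n|^2}\widehat u(t,n)$. For $s\in\R$, the spaces $X^s$ and $Y^s$ are given by the norms
$$\|u\|_{X^s}^2=\sum_{n\in\Z^3}\jb{n}^{2s}\|u^\sharp_n\|_{U^2}^2,\qquad
\|u\|_{Y^s}^2=\sum_{n\in\Z^3}\jb{n}^{2s}\|u^\sharp_n\|_{V^2}^2 .$$
\end{definition}

The norm of a function defined on $I$ is the infimum of the norms of its extensions. Each mode can be extended separately, so the same formulas hold on $I$. From now on $X^s$ and $Y^s$ mean $X^s(I)$ and $Y^s(I)$. These are Banach spaces, and by \eqref{algebra}
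$$\sup_{t\in I}\|u(t)\|_{H^s}\le\|u\|_{Y^s}\lesssim\|u\|_{X^s}.$$
We write $\iint$ for the integral over $I\times\T^3$.

\begin{proposition}[Proposition 2.11 in \cite{HTT}]\label{duality}
If $s\ge0$ and $F\in L^1(I;H^s)$, then $\II F\in X^s$ and
$$\|\II F\|_{X^s}\le\sup_{\|h\|_{Y^{-s}}\le1}\Big|\iint F\,\overline h\,\Big| .$$
\end{proposition}

We call $u$ \emph{band-limited} if $u=P_{\le N}u$ for some $N$. When $F$ is band-limited, the supremum above may be restricted to band-limited $h$.

\section{Local well-posedness for the initial value problem \texorpdfstring{\eqref{gauged}}{(2.1)}}

Fix $s$ and $\rho$ as in Theorem \ref{deterministic}, and put $\sigma=s-1\in(0,\frac12)$. Choose $\gamma$ below $s-\frac12$, and so close to it that
\begin{equation}\label{parameters}
\max\big(\tfrac12,2\sigma\big)<\gamma<s-\tfrac12,\qquad s-\tfrac\gamma2<\rho .
\end{equation}
Since $s<\frac32$, we also have $\gamma<1$ and $\gamma<\rho$. Set
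$$\eps=\tfrac17\big(s-\tfrac12-\gamma\big)\in\big(0,\tfrac1{10}\big).$$
Implicit constants may depend on these parameters, but never on $\delta$. We measure free evolutions and remainders together, in the space $E=S(t)\DD^\rho+X^s$ with norm
$$\|v\|_E=\inf\big\{\|\psi\|_{\DD^\rho}+\|w\|_{X^s}\ :\ v=S(t)\psi+w\text{ on }I\big\}.$$
Both norms on the right are defined by sums over frequencies, so $P_{\le N}v\to v$ in $E$ for every $v\in E$.

\begin{proposition}\label{main-estimate}
We have $E\subset L^5$, and $\II\NN(v)\in X^s\cap C(I;H^s)$ for every $v\in E$. There is $C_0$, independent of $\delta$, such that for all $v,v'\in E$
\begin{equation}\label{lipschitz}
\|\II\NN(v)-\II\NN(v')\|_{X^s}\le C_0\,\delta^{4\eps}\big(\|v\|_E+\|v'\|_E\big)^4\,\|v-v'\|_E .
\end{equation}
\end{proposition}

This proposition is proved in Section \ref{final}, from the estimates of Sections \ref{auxiliary} and \ref{blocks}.

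\begin{proof}[Proof of Theorem \ref{deterministic}, assuming Proposition \ref{main-estimate}]
Choose $c$ with $C_0(4c)^4=\frac12$. By \eqref{lipschitz} and $\NN(0)=0$, the map
$$w\longmapsto-i\lambda\,\II\NN(S(t)\psi+w)$$
is a contraction of the ball $\{\|w\|_{X^s}\le K\}$ into itself. Its fixed point lies in $C(I;H^s)$ and yields a solution.

Now let $v=S(t)\psi+w$ and $v'=S(t)\psi+w'$ be any two solutions with $w,w'\in X^s$. Put $R=2K+\|w\|_{X^s}+\|w'\|_{X^s}$, and choose $\delta_1>0$ with $C_0\delta_1^{4\eps}R^4<1$. Suppose that $v=v'$ on $[0,t_0)$, which is vacuous for $t_0=0$. On $J=[t_0,t_0+\delta_1)\cap I$ we then have
$$w-w'=-i\lambda\int_{t_0}^tS(t-t')\big(\NN(v)-\NN(v')\big)(t')\,dt'.$$
Translation in time preserves $X^s$ norms and replaces $\psi$ by $S(t_0)\psi$, which has the same $\DD^\rho$ norm. Hence \eqref{lipschitz} applies on $J$, and gives
$$\|w-w'\|_{X^s(J)}\le C_0\delta_1^{4\eps}R^4\|w-w'\|_{X^s(J)}.$$
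Thus $v=v'$ on $J$. Finitely many such steps cover $I$.
\end{proof}

\begin{remark}
The gauge cannot be dropped from Definition \ref{class}. Suppose that $\psi\in\DD^\rho\setminus H^s$, and that $u=S(t)\psi+w$ solves \eqref{IVP} with $w\in X^s$. Then
$$i\lambda w=\II\NN(u)+\II(\beta_uw)+\Big(\int_0^t\beta_u\,dt'\Big)S(t)\psi .$$
Every term except the last takes values in $H^s$. This forces $\beta_u=0$, hence $u=0$, which contradicts $\psi\ne0$.
\end{remark}

\section{Auxiliary lemmata}\label{auxiliary}

Here and below $\eta\in(0,1)$ is arbitrary, and implicit constants may depend on it. We start with two counting estimates.

\begin{lemma}\label{counting}
For $L\le N$ and $m\in\Z$,
\begin{align}
\#\{n\in Q_N:\ |n|^2=m\}&\lesssim N^{1+\eta},\label{sphere}\\
\#\{(k,n)\in Q_L\times Q_N:\ k\ne0,\ k\cdot n=0\}&\lesssim L^2N^{2+\eta}.\label{planes}
\end{align}
\end{lemma}

\begin{proof}
Recall that a nonzero integer of size $O(N^2)$ has $O(N^\eta)$ divisors and $O(N^\eta)$ representations as a sum of two squares. The second fact gives \eqref{sphere} after fixing $n_3$.

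For \eqref{planes}, suppose first that one of the products $k_in_i$ is nonzero, say $k_1n_1$. There are $O(L^2N^2)$ choices of $(k_2,k_3,n_2,n_3)$. Each of them determines $k_1n_1$ and so leaves $O(N^\eta)$ choices of $(k_1,n_1)$. Suppose next that all three products vanish, and say $k_1\ne0$. Then there are $O(L)$ choices of $(k_1,n_1)$, and $O(N)$ choices of each of $(k_2,n_2)$ and $(k_3,n_3)$.
\end{proof}

The next lemma says that $V^2$ coefficients barely disturb the orthogonality of exponentials. Its first step is a classical embedding of $V^2$ into Besov spaces; see \cite{P}.

\begin{lemma}\label{orthogonality}
Let $a_1,\dots,a_m\in V^2$, and let $\Phi_1,\dots,\Phi_m$ be integers among which no value occurs more than $\nu$ times. Then
$$\int_I\Big|\sum_{j=1}^ma_j(t)e^{it\Phi_j}\Big|^2dt\lesssim\nu\,m^\eta\sum_{j=1}^m\|a_j\|_{V^2}^2 .$$
\end{lemma}

\begin{proof}
We may assume that the $a_j$ vanish outside $I$. For such a function $a$ and for $y>0$,
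$$\|a(\cdot+y)-a\|_{L^2(\R)}^2=\int_0^y\sum_{l\in\Z}|a(t+ly+y)-a(t+ly)|^2\,dt\le y\|a\|_{V^2}^2 .$$
Hence, by Plancherel's theorem,
$$\int_\R\jb{\tau}^{1-\eta}|\widehat a(\tau)|^2\,d\tau\sim\|a\|_{L^2(\R)}^2+\int_0^1\|a(\cdot+y)-a\|_{L^2(\R)}^2\,\frac{dy}{y^{2-\eta}}\lesssim\|a\|_{V^2}^2 .$$
By Cauchy--Schwarz,
$$\Big|\sum_j\widehat{a_j}(\tau-\Phi_j)\Big|^2\le\Big(\sum_j\jb{\tau-\Phi_j}^{\eta-1}\Big)\sum_j\jb{\tau-\Phi_j}^{1-\eta}|\widehat{a_j}(\tau-\Phi_j)|^2 .$$
The first factor is $\lesssim\nu\sum_{l=1}^ml^{\eta-1}\lesssim\nu m^\eta$. Integrating in $\tau$ proves the lemma.
\end{proof}

The two lemmata give Bourgain's Strichartz estimate \cite{B93}, with a small loss that we can afford.

\begin{lemma}\label{strichartz}
If $4\le p\le\infty$ and $\Lambda$ is contained in a translate of $Q_N$, then
$$\|P_\Lambda u\|_{L^p}\lesssim N^{\frac32-\frac5p+\eta}\|P_\Lambda u\|_{Y^0}.$$
\end{lemma}

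\begin{proof}
Assume $u=P_\Lambda u$. The case $p=\infty$ follows from Cauchy--Schwarz, so by H\"older's inequality it suffices to treat $p=4$. We have
$$\widehat{u^2}(t,k)=\sum_{n\in\Lambda\cap(k-\Lambda)}u^\sharp_n(t)\,u^\sharp_{k-n}(t)\,e^{-it(|n|^2+|k-n|^2)},$$
and
\begin{equation}\label{parallelogram}
2\big(|n|^2+|k-n|^2\big)=|k|^2+|2n-k|^2 .
\end{equation}
Here $2n-k=n-(k-n)\in Q_{2N}$. For fixed $k$, each phase therefore occurs $O(N^{1+\eta})$ times, by \eqref{sphere}. Lemma \ref{orthogonality} and \eqref{algebra} give
\[
\|u\|_{L^4}^4=\sum_k\int_I|\widehat{u^2}(t,k)|^2\,dt\lesssim N^{1+4\eta}\sum_{k,n}\|u^\sharp_n\|_{V^2}^2\|u^\sharp_{k-n}\|_{V^2}^2=N^{1+4\eta}\|u\|_{Y^0}^4 .\qedhere
\]
\end{proof}

\section{The Quartic and Bilinear Building Blocks}\label{blocks}

We write $f^+=f$, $f^-=\overline f$, and $L^2H^\gamma=L^2(I;H^\gamma(\T^3))$.

\subsection{Quartic Estimate}
We first bound the potentials in \eqref{chain}.

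\begin{proposition}\label{quartic}
For $v,v_1,\dots,v_4\in E$ and any choice of the four signs,
$$\|v\|_{L^5}\lesssim\delta^\eps\|v\|_E,\qquad
\|v_1^\pm v_2^\pm v_3^\pm v_4^\pm\|_{L^2H^\gamma}\lesssim\delta^{4\eps}\prod_{j=1}^4\|v_j\|_E .$$
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{Z}
\sum_N\big(N^\gamma\|P_Nv\|_{L^5}+\|P_Nv\|_{L^{10}}\big)\lesssim\delta^\eps\|v\|_E .
\end{equation}
For $v=S(t)\psi$ the left side is at most $2\delta^{1/10}\|\psi\|_{\DD^\rho}$, because $\gamma<\rho$. For $v=w\in X^s$ and $p\in\{5,10\}$, let $\frac1q=\frac1p-\eps$. H\"older's inequality and Lemma \ref{strichartz} with $\eta=\eps$ give
$$\|P_Nw\|_{L^p}\le\delta^\eps\|P_Nw\|_{L^q}\lesssim\delta^\eps N^{\frac32-\frac5p+6\eps-s}\|w\|_{X^s}.$$
Since $s=\gamma+\frac12+7\eps>1+7\eps$, the $N$-th term of \eqref{Z} is $\lesssim\delta^\eps N^{-\eps}\|w\|_{X^s}$. This proves \eqref{Z}, and with it the first estimate.

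For the second, decompose each factor dyadically. If, say, $N_1$ is the largest of $N_1,\dots,N_4$, then the product has frequencies in $Q_{4N_1}$. Since $\frac12=\frac15+\frac3{10}$,
$$\Big\|\prod_{j=1}^4P_{N_j}v_j^\pm\Big\|_{L^2H^\gamma}\lesssim N_1^\gamma\|P_{N_1}v_1\|_{L^5}\prod_{j=2}^4\|P_{N_j}v_j\|_{L^{10}} .$$
Now sum over $N_1,\dots,N_4$ using \eqref{Z}.
\end{proof}

\subsection{Bilinear Estimates}
We estimate, in dual form, the product of a potential with the derivative of each part of $v=S(t)\psi+w$. All functions in this subsection are band-limited. The first estimate will be applied to $f=\partial w$.

\begin{proposition}\label{smooth}
For either sign,
$$\Big|\iint A\,f^\pm\,\overline h\,\Big|\lesssim\|A\|_{L^2H^\gamma}\|f\|_{Y^\sigma}\|h\|_{Y^{-\sigma}} .$$
\end{proposition}

\begin{proof}
By \eqref{parameters} we can fix $\kappa$ with $\max(\frac14,\sigma)<\kappa<\frac\gamma2$. Given $L$, tile $\Z^3$ by the cubes $\Lambda_j=(2L+1)j+Q_L$, $j\in\Z^3$. The frequencies of $P_LA\cdot(P_{\Lambda_j}f)^\pm$ lie in $\Lambda_j^*=\pm(2L+1)j+Q_{2L}$, and the cubes $\Lambda_j^*$ have bounded overlap. We have
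\begin{align*}
\|P_{\Lambda_j^*}h\|_{L^4}&\lesssim L^\kappa\,(L\jb{j})^{\sigma}\,\|P_{\Lambda_j^*}h\|_{Y^{-\sigma}},\\
\|P_{\Lambda_j}f\|_{L^4}&\lesssim L^\kappa\,(L\jb{j})^{-\sigma}\,\|P_{\Lambda_j}f\|_{Y^{\sigma}} .
\end{align*}
Both bounds come from Lemma \ref{strichartz}, since $\jb n\lesssim L\jb j$ on $\Lambda_j^*$, and $\jb n\sim L\jb j$ on $\Lambda_j$ when $j\ne0$. For the second bound with $j=0$, apply the lemma to each $P_Mf$, $M\le L$, and use $\sum_{M\le L}M^{\kappa-\sigma}\lesssim L^{\kappa-\sigma}$.

By H\"older's inequality and Cauchy--Schwarz in $j$,
\begin{align*}
\Big|\iint P_LA\;f^\pm\,\overline h\,\Big|
&\le\|P_LA\|_{L^2}\sum_j\|P_{\Lambda_j}f\|_{L^4}\|P_{\Lambda_j^*}h\|_{L^4}\\
&\lesssim L^{2\kappa-\gamma}\|A\|_{L^2H^\gamma}\|f\|_{Y^\sigma}\|h\|_{Y^{-\sigma}} .
\end{align*}
This is summable in $L$, because $2\kappa<\gamma$.
\end{proof}

The second estimate contains the gain of regularity.

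\begin{proposition}\label{rough}
Let $f=\partial S(t)\psi$. If the sign below is $+$, assume that $\int_{\T^3}A(t,x)\,dx=0$ for all $t$. Then
$$\Big|\iint A\,f^\pm\,\overline h\,\Big|\lesssim\|A\|_{L^2H^\gamma}\|\psi\|_{\DD^\rho}\|h\|_{Y^{-\sigma}} .$$
\end{proposition}

\begin{proof}
Normalize $\|A\|_{L^2H^\gamma}=\|h\|_{Y^{-\sigma}}=1$, so that $\|P_LA\|_{L^2}\lesssim L^{-\gamma}$ and $\|P_{\le M}h\|_{Y^0}\lesssim M^\sigma$. Write $P_Nf=\sum_{n\in Q_N}c_ne^{i(n\cdot x-t|n|^2)}$. By the definition of $[\psi]_N$ and Bernstein's inequality,
\begin{equation}\label{sizes}
|c_n|\le N^{-\frac12}[\psi]_N,\qquad\|P_Nf\|_{L^\infty}\lesssim N[\psi]_N .
\end{equation}
Set
$$T_{L,N}=\iint P_LA\;(P_Nf)^\pm\,\overline h .$$
Since $s-\frac\gamma2<\rho$ and $\eta$ may be taken small, it suffices to prove that
\begin{equation}\label{goal}
\sum_L|T_{L,N}|\lesssim N^{s-\frac\gamma2+\eta}[\psi]_N .
\end{equation}

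\smallskip
\noindent{\bf Case 1: $L>N^{1/2}$.} Only the frequencies of $h$ in $Q_{2\max(L,N)}$ contribute to $T_{L,N}$. Placing $P_Nf$ in $L^\infty$ and the other two factors in $L^2$, we get
$$|T_{L,N}|\lesssim L^{-\gamma}\max(L,N)^\sigma\,N[\psi]_N .$$
As $\sigma<\gamma$ and $s=\sigma+1$, the sum over $L>N^{1/2}$ is $\lesssim N^{s-\gamma/2}[\psi]_N$.

\smallskip
\noindent{\bf Case 2: $L\le N^{1/2}$.} Integrating in $x$, we find
$$T_{L,N}=\sum_k\int_I\widehat{P_LA}(t,k)\,G_k(t)\,dt,\qquad
G_k(t)=\sum_{n\in Q_N}c_n^\pm\,\overline{h^\sharp_{k\pm n}(t)}\,e^{it\Phi_k(n)},$$
where $\Phi_k(n)=|k\pm n|^2\mp|n|^2$. Here $k$ runs over $Q_L$ for the sign $-$ and, by the mean zero assumption, over $Q_L\setminus\{0\}$ for the sign $+$. Let $\nu_k$ be the largest number of times that $\Phi_k$ takes a single value on $Q_N$. We claim that
\begin{equation}\label{average}
\sum_k\nu_k\lesssim L^2N^{2+\eta}.
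\end{equation}
For the sign $+$ we have $\Phi_k(n)=2k\cdot n+|k|^2$. Two points with the same phase differ by a vector of $Q_{2N}$ orthogonal to $k$. Hence $\nu_k\le\#\{n\in Q_{2N}:k\cdot n=0\}$, and \eqref{average} follows from \eqref{planes}. For the sign $-$, the identity \eqref{parallelogram} and the bound \eqref{sphere} give $\nu_k\lesssim N^{1+\eta}$. The sum is then $\lesssim L^3N^{1+\eta}\le L^2N^{2+\eta}$.

Apply Lemma \ref{orthogonality}, with $\eta/3$ in place of $\eta$, to each $G_k$. With \eqref{sizes} and \eqref{average}, this gives
$$\sum_k\|G_k\|_{L^2(I)}^2\lesssim\sum_k\nu_k\,N^\eta\cdot N^{-1}[\psi]_N^2\,\|P_{\le2N}h\|_{Y^0}^2\lesssim L^2N^{1+2\sigma+2\eta}[\psi]_N^2 .$$
By Cauchy--Schwarz,
$$|T_{L,N}|\lesssim L^{1-\gamma}N^{s-\frac12+\eta}[\psi]_N .$$
As $\gamma<1$, the sum over $L\le N^{1/2}$ is $\lesssim N^{s-\gamma/2+\eta}[\psi]_N$. This proves \eqref{goal}.
\end{proof}

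\section{Proof of Proposition \ref{main-estimate}}\label{final}

Let $v,v'\in E$, and put $F=\NN(v)-\NN(v')$ and $R=\|v\|_E+\|v'\|_E$. Proposition \ref{quartic} shows that $E\subset L^5$ and, together with H\"older's inequality, that
\begin{equation}\label{L1}
\|F\|_{L^1}\lesssim\big(\|v\|_{L^5}+\|v'\|_{L^5}\big)^4\|v-v'\|_{L^5}\lesssim\delta^{4\eps}R^4\|v-v'\|_E .
\end{equation}

We next record a linear estimate. Let $A,B\in L^2H^\gamma$ and $u\in E$ be band-limited, and let $A$ have spatial mean zero. In the infimum defining $\|u\|_E$ we may take $\psi$ and $w$ band-limited, since $P_{\le N}$ increases neither of their norms. Propositions \ref{duality}, \ref{smooth} and \ref{rough} then give
\begin{equation}\label{linear}
\|\II(A\,\partial u+B\,\partial\overline u)\|_{X^\sigma}\lesssim\big(\|A\|_{L^2H^\gamma}+\|B\|_{L^2H^\gamma}\big)\|u\|_E .
\end{equation}

Suppose now that $v$ and $v'$ are band-limited. Separating the zero frequency, and applying Proposition \ref{duality} to it, we have
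\begin{equation}\label{split}
\|\II F\|_{X^s}\lesssim\|F\|_{L^1}+\sum_{i=1}^3\|\II\,\partial_{x_i}F\|_{X^\sigma}.
\end{equation}
By \eqref{chain},
\begin{align*}
\partial F={}&A(v)\,\partial(v-v')+B(v)\,\partial\overline{(v-v')}\\
&+\big(A(v)-A(v')\big)\,\partial v'+\big(B(v)-B(v')\big)\,\partial\overline{v'} .
\end{align*}
Subtracting the mean does not increase the $H^\gamma$ norm. By Proposition \ref{quartic}, the potentials in the first line therefore have $L^2H^\gamma$ norm $\lesssim\delta^{4\eps}R^4$. Those in the second line telescope into quartic products with one factor $(v-v')^\pm$, so their norms are $\lesssim\delta^{4\eps}R^3\|v-v'\|_E$. Applying \eqref{linear} to each line, and using \eqref{L1} and \eqref{split}, we obtain \eqref{lipschitz} for band-limited $v$ and $v'$.

Finally, let $v\in E$ be arbitrary. Since $P_{\le N}v\to v$ in $E$, the case just proved shows that the functions $\II\NN(P_{\le N}v)\in C(I;H^s)$ form a Cauchy sequence in $X^s$. They therefore converge in $X^s$, and in $H^s$ uniformly in time. By \eqref{L1}, their Fourier coefficients converge to those of $\II\NN(v)$. Hence $\II\NN(v)\in X^s\cap C(I;H^s)$, and \eqref{lipschitz} passes to the limit. This proves Proposition \ref{main-estimate}, and with it Theorems \ref{deterministic} and \ref{main}. \qed

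\end{document}
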